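\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\cI}{\mathcal I}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{TBA for lattice affine Toda theory in any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}
{\small
We derive the thermodynamic Bethe ansatz of the $A_{N-1}^{(1)}$ affine Toda
field theory at real coupling from a lattice model, for every rank, coupling
and volume. The model is the $sl_N$ model of Bazhanov and Sergeev. At any finite
width, the largest eigenvalue of its transfer matrix is shown to be given by the
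unique solution of a system of nonlinear integral equations. In a massive
continuum limit it yields the conjectured vacuum energy on a circle, bulk term
included. Nothing is assumed about the zeros of the eigenvalues. The proof
combines the solution theory of a Baxter equation of order $N$ with a maximum
principle.}
\end{quote}

\section{Introduction}

The Euclidean Lagrangian
\begin{equation}\label{Lag}
\mathcal L=\frac12\sum_{j=1}^N(\partial\phi_j)^2
+\mu\sum_{j\in\Z/N\Z}e^{\lambda(\phi_j-\phi_{j+1})},\qquad \sum_j\phi_j=0,
\end{equation}
with $\lambda$ real, defines the $A_{N-1}^{(1)}$ affine Toda field theory. Its
spatially constant modes form the closed Toda chain with $N$ particles. For
$N=2$ it is the sinh-Gordon model.

In 1979 Arinshtein, Fateev and Zamolodchikov \cite{AFZ} proposed an exact
S-matrix for this theory. It describes $N-1$ particles of masses $Mm_a$, where
$m_a=\sin(\pi a/N)$, and depends on the coupling through
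$B=2\lambda^2/(4\pi+\lambda^2)\in(0,2)$. In 1990 Al.~Zamolodchikov \cite{Z90}
showed how the thermodynamic Bethe ansatz (TBA) turns an S-matrix into a
prediction for the vacuum energy $E_0$ on a circle of length $R$. Destri and
de Vega \cite{DdV} obtained the bulk energy of \eqref{Lag} in 1991, and Fring,
Korff and Schulz \cite{FKS} analysed its TBA equations in 1999. With $r=MR$
these equations read
\begin{equation}\label{TBA}
\varepsilon_a(\vt)=r\,m_a\cosh\vt-\sum_{b=1}^{N-1}\int_\R
\varphi_{ab}(\vt-\vt')\log\big(1+e^{-\varepsilon_b(\vt')}\big)\,d\vt',
\end{equation}
where, $\cI$ being the adjacency matrix of the Dynkin diagram $A_{N-1}$,
\[
\int_\R\varphi(\vt)e^{i\omega\vt}d\vt=
\Big(2\cosh\frac{\pi\omega(1-B)}N-\cI\Big)\Big(2\cosh\frac{\pi\omega}N-\cI\Big)^{-1}.
\]
The prediction is that $RE_0$ equals
\begin{equation}\label{energy}
\mathcal E(r)=\frac{r^2\sin\frac\pi N}{16\sin\frac{\pi B}{2N}\sin\frac{\pi(2-B)}{2N}}
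-\frac r{2\pi}\sum_{a=1}^{N-1}m_a\int_\R\cosh\vt\,\log\big(1+e^{-\varepsilon_a(\vt)}\big)\,d\vt .
\end{equation}

These formulae take the particles and their S-matrix as given. For $N=2$,
Bytsko and Teschner \cite{BT} and then Teschner \cite{Te} reached them from the
Baxter equation of a lattice regularization. In 2010 Kozlowski and Teschner
\cite{KT} obtained the TBA-like equation of Nekrasov and Shatashvili for the
Toda chain, with any number of particles, from the solution theory of the Baxter
equation. They expected the mechanism to be general. In 2015 Meneghelli and
Teschner \cite{MT} constructed Baxter operators and Wronskian relations for a
light-cone discretization of \eqref{Lag} with $N>2$. They left the passage to
integral equations as a problem.

For $N\ge3$ we know of no derivation of \eqref{TBA} and \eqref{energy} from a
microscopic model. The standard route from functional relations to integral
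equations \cite{KP} needs to know that the leading eigenvalue, and the functions
built from it, have no zeros in a strip. In higher rank this is hard to see,
because the lattice weights are complex.

We give a complete derivation for the $sl_N$ lattice model of Bazhanov and
Sergeev \cite{BS}. It has two parameters $p,q\in(0,1)$, which set the mass and
the coupling. Theorem~\ref{thm:lattice} computes the largest eigenvalue
$\Lambda_L$ of its transfer matrix at every width $L$. Our main result,
Theorem~\ref{thm:main}, states that in a massive continuum limit the finite part
of $-L\log\Lambda_L$ converges to $\mathcal E(r)$, for all $N\ge2$, $B\in(0,2)$
and $r>0$. The masses, the kernel and the bulk term all come out of the
computation.

The main new feature is that the integral equations are first established as
\emph{inequalities}. These hold for every eigenvalue, wherever its zeros lie,
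and they obey a maximum principle. This principle replaces the Perron--Frobenius
theorem. It also shows that the Baxter equation has at most one regular
solution up to scale, and that \eqref{TBA} has a unique solution for all $r$.
Contraction methods for the latter kind of question are found in
\cite{FKS,HR}.

The results concern the vacuum energy of the lattice theory. We do not prove
that the lattice fields converge to a continuum construction of \eqref{Lag},
such as the one given for $N=2$ in \cite{GGV}.

Section~\ref{sec:model} introduces the model and its Baxter equation.
Section~\ref{sec:quant} states the three theorems and explains how they are
connected. All proofs are in the appendices. Appendix~\ref{app:Q} treats the
Baxter operator, Appendix~\ref{app:NLIE} the integral equations,
Appendix~\ref{app:hirota} the quantization conditions, and
Appendix~\ref{app:vac} the largest eigenvalue and its limit.

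\section{Baxter operator approach to the lattice model}\label{sec:model}

\subsection{Integrability of the model}

Fix $N,L\ge2$ and $\alpha,\beta>0$, and put
\[
p=e^{-2\alpha},\quad q=e^{-2\beta},\quad \eta=\alpha+\beta,\quad
\delta=\alpha-\beta,\quad \rho=\sqrt{pq}=e^{-\eta}.
\]
We write $(z;p)=\prod_{j\ge0}(1-zp^j)$, $(z;p,q)=\prod_{j,k\ge0}(1-zp^jq^k)$ and
\[
\theta(z)=\theta(z;p)=(z;p)(p/z;p),\qquad \Gamma(z)=\frac{(pq/z;p,q)}{(z;p,q)} .
\]
The following identities are used throughout:
\begin{gather*}
\Gamma(z)\Gamma(pq/z)=1,\qquad \Gamma(qz)=\theta(z)\Gamma(z),\qquad
\Gamma(pz)=\theta(z;q)\Gamma(z),\\
\theta(p/z)=\theta(z),\qquad \theta(pz)=-z^{-1}\theta(z).
\end{gather*}

A spin is a point of the torus
$\mathbb T=\{x\in\mathbb C^N:|x_j|=1,\ \prod_jx_j=1\}$. With $dx$ the normalized
Haar measure, the site and edge weights are
\[
d\mu(x)=\frac{[(p;p)(q;q)]^{N-1}}{N!}\prod_{j\ne k}\frac1{\Gamma(x_j/x_k)}\,dx,
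\qquad \Phi_t(x,y)=\prod_{j,k=1}^N\Gamma(t\,x_j/y_k).
\]
The measure $\mu$ is positive. A row of spins is $x=(x_n)_{n\in\Z/L\Z}$. For $u$
in the strip $\mathcal S=\{|\im u|<N\eta/2\}$ set
\[
t_\pm=\rho^{1/2}e^{\pm iu/N},\qquad z=t_+^N=\rho^{N/2}e^{iu},
\]
and let $\bK(u)$ be the operator on $L^2(\mathbb T^L,\mu^{\otimes L})$ with kernel
\[
\bK(u)(x,y)=\prod_n\Phi_{t_+}(x_n,y_n)\,\Phi_{t_-}(y_n,x_{n+1}).
\]
The transfer matrix and its largest eigenvalue are
\[
\mathbf T=\bK(0)^*\bK(0),\qquad \Lambda_L=\|\mathbf T\|.
\]
Up to a normalization of the edge weights, traces of powers of $\mathbf T$ are
the torus partition functions of the isotropic model of \cite{BS}. The square
lattice is drawn diagonally, so $\mathbf T$ advances by the distance between
$x_n$ and $x_{n+1}$. On a circle of length $R$ one therefore reads $\mathbf T$
as $e^{-RH/L}$, and $-L\log\Lambda_L$ as $RE_0$.

The link with \eqref{Lag} can be seen heuristically. Modulo permutations a spin
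lives in the alcove of $A_{N-1}^{(1)}$, and $\mu$ vanishes on its $N$ walls. As
$\eta\to0$ the alcove becomes large compared with the fluctuations, and the
walls act as $N$ weak exponential potentials. No proof below uses this picture.

Let $G$ be multiplication by $\prod_n\Phi_\rho(x_{n+1},x_n)$. This function has
modulus one. The Baxter operator is $\bQ(u)=G\,\bK(u)$, and
$\mathbf T=\bQ(0)^*\bQ(0)$.

\begin{propn}\label{prop:comm}
The operators $\bQ(u)$, $u\in\mathcal S$, are compact and normal, and they
commute with each other.
\end{propn}

They therefore have an orthonormal basis of joint eigenvectors. By an
\emph{eigenvalue} we mean a joint eigenvalue $Q(u)$ that does not vanish
identically. It is holomorphic in $\mathcal S$ and has period $2\pi N$.

\subsection{The Baxter equation}

Suppose $\alpha>\beta$. We consider equations of the form
\begin{equation}\label{BAX}
\sum_{a=0}^N(-1)^a\rho^{La(a-1)/2}\,\tau_a(z)\,Q(u+2ia\beta)=0,
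\end{equation}
with coefficients that are holomorphic on $\mathbb C^*$ and satisfy
\begin{equation}\label{tau}
\tau_0(z)=\theta(z)^L,\qquad \tau_N(z)=\theta(\rho^Nz)^L,\qquad
\tau_a(pz)=(-\rho^az)^{-L}\tau_a(z).
\end{equation}
A \emph{regular solution} is a $2\pi N$-periodic holomorphic function on
$\mathcal S$ that satisfies \eqref{BAX} whenever all its arguments lie in
$\mathcal S$. This set of $u$ is a strip of width $N\delta>0$.

\begin{propn}\label{prop:bax}
Every eigenvalue $Q$ is a regular solution of an equation \eqref{BAX},
\eqref{tau}. The function $\wt Q(u)=\overline{Q(-\bar u)}$ is a regular solution
of the equation of the same form with coefficients
$\wt\tau_a(z)=\tau_a(p\rho^{-2a}/z)$. As $u\to-iN\eta/2$ along the imaginary
axis, $Q(u)/\Gamma(z)^L$ and $\wt Q(u)/\Gamma(z)^L$ tend to $1$.
\end{propn}

\section{Quantization conditions}\label{sec:quant}

\subsection{Bilinear form of the quantization conditions}

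In this subsection $\alpha/\beta>1$ is irrational. A regular solution extends
meromorphically to $\mathbb C$ by \eqref{BAX}. Set $D_0=1$ and
\begin{equation}\label{D}
D_a(u)=\det_{0\le j,k<a}\Big[\rho^{L(j-k)^2/2}\,
Q\big(u-i(a-1)\eta+2ij\alpha+2ik\beta\big)\Big].
\end{equation}
We normalize these determinants with the explicit functions
\begin{align*}
P_a(u)&=\big[(\rho^{N/2+1-a}e^{iu};p,q)\,(\rho^{N/2+1-a}e^{-iu};p,q)\big]^L,\\
F^\circ_a(u)&=\exp\Big(-L\sum_{k\ge1}
\frac{e^{-kN\eta/2}\cosh\big(k\eta(N/2-a)\big)\cos ku}
{2k\sinh k\alpha\,\sinh k\beta\,\cosh(kN\eta/2)}\Big),
\end{align*}
and put $F_a=P_aD_a$ and $X_a=F_a/F_a^\circ$ for $0\le a\le N$. The functions
$F_a^\circ$ are holomorphic and zero-free for $|\im u|<(N/2+1)\eta$, and
$F_0^\circ=F_N^\circ=P_0$. Expanding $\log P_1$ in a Fourier series gives
\begin{equation}\label{f}
Q=e^{Lf}X_1,\qquad f(u)=\sum_{k\ge1}
\frac{\sinh k\eta\,\cos ku}{2k\sinh k\alpha\,\sinh k\beta\,\cosh(kN\eta/2)} .
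\end{equation}
For real $u$ and $1\le a\le N-1$ define
\begin{equation}\label{gamma}
\gamma_a(u)=\exp\Big(-L\sum_{n\in\Z}e_a\Big(\frac{\pi(u+2\pi n)}{N\eta}\Big)\Big),
\qquad e_a(\vt)=\log\frac{\cosh\vt+m_a}{\cosh\vt-m_a}.
\end{equation}
These functions are continuous and periodic, with values in $[0,1)$. They extend
holomorphically to $\mathcal S$, see \eqref{gammanu}. We write
$X^\sharp(u)=\overline{X(\bar u)}$.

\begin{thm}\label{thm:hirota}
For every eigenvalue $Q$, the functions $X_a$ are holomorphic for
$|\im u|<(N/2+1)\eta$ and satisfy, for $1\le a\le N-1$,
\begin{equation}\label{HIR}
X_a(u+i\eta)X_a(u-i\eta)=X_{a-1}(u)X_{a+1}(u)+\gamma_a(u)X_a(u+i\delta)X_a(u-i\delta).
\end{equation}
Moreover $X_0=1$, $X_N=c$ is a constant of modulus one, and
$X_{N-a}=cX_a^\sharp$.
\end{thm}

Equation \eqref{HIR} is of Hirota type, cf.\ \cite{KLWZ}. Relations of this kind
appear for $N=2$ in \cite{BT,Te,Se}, and Wronskian relations for the light-cone
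lattice appear in \cite{MT}.

\subsection{Reformulation in terms of nonlinear integral equations}

Now let $\alpha,\beta>0$ be arbitrary. Introduce the kernels
\[
s(u)=\frac1{4\eta\cosh(\pi u/2\eta)},\qquad \sigma(u)=s(u+i\delta)+s(u-i\delta).
\]
Both are positive, since $|\delta|<\eta$. Their integrals are $1/2$ and $1$.
Their Fourier transforms are $1/(2\cosh k\eta)$ and $\cosh k\delta/\cosh k\eta$.
Consider the system
\begin{equation}\label{NLIE}
e^{V_a}=e^{s*(V_{a-1}+V_{a+1})}+\gamma_a\,e^{\sigma*V_a},\qquad V_0=V_N=0,
\end{equation}
where $*$ is convolution on $\R$. It has exactly one bounded solution
(Proposition~\ref{prop:NLIE}).

\begin{thm}\label{thm:lattice}
For all $N,L\ge2$ and all $p,q\in(0,1)$,
\begin{equation}\label{Lambda}
\log\Lambda_L=2Lf(0)+2\,(s*V_1)(0).
\end{equation}
\end{thm}

The connection with \eqref{HIR} is as follows. For real $u$ put
$W_a(u)=\log|X_a(u+i\eta)X_a(u-i\eta)|$. The function $\log|X_a|$ is
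subharmonic, so Poisson's formula for the strip $|\im u|\le\eta$ gives
\begin{equation}\label{poisson}
\log|X_a(u)|\le s*W_a(u),\qquad \log|X_a(u+i\delta)X_a(u-i\delta)|\le\sigma*W_a(u).
\end{equation}
By the triangle inequality in \eqref{HIR},
\begin{equation}\label{sub}
e^{W_a}\le e^{s*(W_{a-1}+W_{a+1})}+\gamma_a\,e^{\sigma*W_a}.
\end{equation}
Thus every eigenvalue yields a subsolution of \eqref{NLIE}. The maximum
principle gives $W_a\le V_a$, which is the upper bound in \eqref{Lambda}. That
the bound is attained is proved by deforming from $p,q\to0$, much as zeros are
located by a deformation of the coupling in \cite[Appendix A]{KT}.

The first term of \eqref{Lambda} agrees with the partition function per edge
given in \cite{BS}. The second term is the exact finite-size correction.

\subsection{The continuum limit}

Fix $B\in(0,2)$ and take $\alpha=(2-B)\eta/2$ and $\beta=B\eta/2$. Let
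\[
g(x)=\frac{\sinh x}{2x\sinh\frac{Bx}2\,\sinh\frac{(2-B)x}2\,\cosh\frac{Nx}2}
=\frac{g_{-2}}{x^2}+g_0+O(x^2),
\]
and define
\[
f_0(\eta)=\frac{\pi^2g_{-2}}{3\eta}+\int_{\R+i0}g(x)\,dx-g_0\,\eta .
\]
This is the power-like part of $2f(0)$ as $\eta\to0$. Subtracting it amounts to
a renormalization of the site weight.

\begin{thm}\label{thm:main}
Let $N\ge2$, $B\in(0,2)$ and $r>0$. The TBA equations \eqref{TBA} have exactly
one solution for which $\varepsilon_a-rm_a\cosh\vt$ is bounded. If $L\to\infty$
and $\eta\to0$ in such a way that
\[
8L\,e^{-\pi^2/(N\eta)}\longrightarrow r,
\]
then
\[
L\big(Lf_0(\eta)-\log\Lambda_L\big)\longrightarrow\mathcal E(r),
\]
with $\mathcal E(r)$ given by \eqref{energy}.
\end{thm}

\begin{rem}
Theorem~\ref{thm:hirota} applies to all states, but we have not shown that its
conditions are sufficient, nor taken the limit for excited states. These
questions, the convergence of the fields, and the other Lie types are not
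settled here.
\end{rem}

\appendix

\section{Properties of the Baxter operator}\label{app:Q}

\subsection{Commutativity}

We use the transformation of Rains \cite[Section 4]{Ra} for elliptic
hypergeometric integrals of type $A$, in the following special case. It is the
star-star relation of \cite{BS}, as observed in \cite{BKS}. If
$\mathsf a,\mathsf b,\mathsf c,\mathsf d\in\mathbb T$, $|t_i|<1$ and
$t_1t_2t_3t_4=pq$, then
\begin{multline}\label{star}
\int\Phi_{t_1}(\mathsf a,y)\Phi_{t_2}(\mathsf d,y)\Phi_{t_3}(y,\mathsf b)\Phi_{t_4}(y,\mathsf c)\,d\mu(y)\\
=\Phi_{t_1t_3}(\mathsf a,\mathsf b)\,\Phi_{t_1t_4}(\mathsf a,\mathsf c)\,
\Phi_{t_2t_3}(\mathsf d,\mathsf b)\,\Phi_{t_2t_4}(\mathsf d,\mathsf c)\\
\times\int\Phi_{t_2}(y,\mathsf a)\Phi_{t_1}(y,\mathsf d)\Phi_{t_4}(\mathsf b,y)\Phi_{t_3}(\mathsf c,y)\,d\mu(y).
\end{multline}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
The kernels are continuous, so the operators are compact. The operator
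$\wt\bK(u)=\bK(-\bar u)^*$ has the kernel
$\prod_n\Phi_{t_+}(x_n,y_n)\Phi_{t_-}(y_{n+1},x_n)$. It is $\bK(u)$ with the
orientation of the chain reversed.

The kernel of $\bK(u)\wt\bK(u')$ at $(x,x')$ is a product over $n$ of integrals
\eqref{star}, with
\[
(\mathsf a,\mathsf b,\mathsf c,\mathsf d)=(x_n,x_{n+1},x'_n,x'_{n+1}),\qquad
(t_1,t_2,t_3,t_4)=(t_+,t'_-,t_-,t'_+).
\]
Apply \eqref{star} to each of them. The second and third prefactors cancel in
the product over $n$, because $\Phi_t(x,y)\Phi_{pq/t}(y,x)=1$. The first and
fourth give $G(x)^{-1}$ and $G(x')$. Hence
$\bK(u)\wt\bK(u')=G^{-1}\wt\bK(u')\bK(u)G$. This says that $\bQ(u)$ commutes
with $\bQ(v)^*$ for all $u,v$. In particular each $\bQ(v)$ is normal, and
Fuglede's theorem shows that $\bQ(u)$ commutes with $\bQ(v)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bax}}

Let $\psi$ be a joint eigenvector with eigenvalue $Q$, and let
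$\chi=G^{-1}\psi$. Then
\begin{equation}\label{psichi}
\bK(u)\psi=Q(u)\chi,\qquad \wt\bK(u)\chi=\wt Q(u)\psi .
\end{equation}
In the variables $v_{n,j}=t_+x_{n,j}$ the kernel of $\bK(u)$ is
\[
\mathcal W(v,y)=\prod_{n,j,k}\Gamma(v_{n,j}/y_{n,k})\,\Gamma(\rho\,y_{n-1,k}/v_{n,j}).
\]
The function $\Psi(v)=\int\mathcal W(v,y)\psi(y)\,d\mu^{\otimes L}(y)$ is
holomorphic for $\rho<|v_{n,j}|<1$. The identity
$\Psi(t_+x)Q(u')=\Psi(t_+'x)Q(u)$ extends from $x\in\mathbb T^L$ to all complex
$x$ with $\prod_jx_{n,j}=1$ for which both sides are defined, because this
domain is convex in logarithmic coordinates. So $\chi$ extends holomorphically
to the set where all $|x_{n,j}/x_{m,k}|<1/\rho$, and $\Psi(t_+x)=Q(u)\chi(x)$
whenever $\rho<|t_+x_{n,j}|<1$. The same argument extends $\psi$, and
$\psi=G\chi$ remains true.

\emph{A determinant identity.} We adapt the argument of Pasquier and Gaudin
\cite{PG}. Take $x\in\mathbb T^L$ with $\chi(x)\ne0$ and with distinct
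components at each site. Take $\rho/q<|t_+|<1$ and $z\notin p^\Z$. Put
$\Pi_n(w)=\prod_k\theta(w/y_{n,k})$. The shift $v_{n,j}\to qv_{n,j}$ multiplies
$\mathcal W$ by
\[
r_{n,j}=\Pi_n(v_{n,j})/\Pi_{n-1}(\rho v_{n,j}).
\]
The denominator is nonzero since $p<|\rho v_{n,j}|<1$. We have
$\Pi_n(pw)=(-w)^{-N}\Pi_n(w)$ and $\prod_jv_{n,j}=z$. Elliptic Lagrange
interpolation therefore gives
$\Pi_n(\rho v_{n+1,i})=\sum_j(C_n)_{ij}\Pi_n(v_{n,j})$, where
\[
(C_n)_{ij}=\frac{\theta(z\rho\,x_{n+1,i}/x_{n,j})}{\theta(z)}
\prod_{k\ne j}\frac{\theta(\rho\,x_{n+1,i}/x_{n,k})}{\theta(x_{n,j}/x_{n,k})}
\]
does not depend on $y$. Let $R_n=\operatorname{diag}(r_{n,j})$. Then $C_nR_n$
maps the vector $(\Pi_{n-1}(\rho v_{n,j}))_j$ to the corresponding vector at
site $n+1$. Consequently $\det(1-C_LR_L\cdots C_1R_1)=0$. By the Cauchy--Binet
formula this reads
\begin{equation}\label{CB}
\sum_{a=0}^N(-1)^a\sum_{J}\ \prod_n\det(C_n)_{J_{n+1},J_n}\ \mathcal W(q^Jv,y)=0 .
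\end{equation}
Here $J=(J_n)$ runs over families of $a$-element subsets of $\{1,\dots,N\}$, and
$q^J$ multiplies $v_{n,j}$ by $q$ for $j\in J_n$.

\emph{The coefficients.} The minors are given by Frobenius' formula \cite{Fr},
\[
\det_{i,j}\frac{\theta(z\xi_i/\zeta_j)}{\theta(z)\theta(\xi_i/\zeta_j)}
=\frac{\theta\big(z\prod_i\xi_i/\zeta_i\big)}{\theta(z)}\,
\frac{\prod_{i<j}(\xi_j/\zeta_j)\,\theta(\xi_i/\xi_j)\,\theta(\zeta_j/\zeta_i)}
{\prod_{i,j}\theta(\xi_i/\zeta_j)} .
\]
Write $\omega_n=\prod_{i\in J_{n+1}}x_{n+1,i}\big/\prod_{j\in J_n}x_{n,j}$, so
that $\prod_n\omega_n=1$. In the product over $n$, the theta functions with both
indices in the same $J_n$ cancel, and we get
\[
\prod_n\det(C_n)_{J_{n+1},J_n}=\rho^{La(a-1)/2}A_J\prod_n\frac{\theta(z\rho^a\omega_n)}{\theta(z)},
\qquad
A_J=\prod_n\frac{\prod_{i\in J_{n+1},\,k\notin J_n}\theta(\rho\,x_{n+1,i}/x_{n,k})}
{\prod_{j\in J_n,\,k\notin J_n}\theta(x_{n,j}/x_{n,k})}.
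\]
Integrate \eqref{CB} against $\psi$. With $x^J=q^{-a/N}q^Jx$ we have
$\Psi(q^Jv)=Q(u+2ia\beta)\chi(x^J)$. This gives \eqref{BAX} with
\[
\tau_a(z)=\sum_JA_J\frac{\chi(x^J)}{\chi(x)}\prod_n\theta(z\rho^a\omega_n),
\]
and \eqref{tau} is evident.

Now apply the same computation to the second equation in \eqref{psichi}.
Reversing the chain replaces $\chi$ by $\psi$ and $\omega_n$ by $1/\omega_n$. It
replaces $A_J$ by the expression $\wt A_J$ with the same denominator and with
numerator $\prod_n\prod_{k\in J_n,\,i\notin J_{n+1}}\theta(\rho\,x_{n,k}/x_{n+1,i})$.
The difference equation of $\Gamma$ gives $G(x^J)/G(x)=A_J/\wt A_J$. Hence
$\wt A_J\psi(x^J)/\psi(x)=A_J\chi(x^J)/\chi(x)$. Together with
$\theta(w)=\theta(p/w)$, this gives $\wt\tau_a(z)=\tau_a(p\rho^{-2a}/z)$.

\emph{The normalization.} We show that $\Phi_t/\Gamma(t^N)$ tends to the
identity as $t\uparrow1$, cf.\ \cite{SW}. The function
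$\Gamma_0(w)=(1-w)\Gamma(w)$ is holomorphic and nonzero near the unit circle,
and $\Gamma_0(1)^{-1}=(p;p)(q;q)$. Therefore
\[
\Phi_t(x,y)\,d\mu(y)=E_t(x,y)\prod_{j,k}\frac1{1-tx_j/y_k}\cdot
\frac1{N!}\prod_{j\ne k}(1-y_j/y_k)\,dy,
\]
where $E_t$ is symmetric, smooth up to $t=1$, and $E_1(x,x)=\Gamma_0(1)$. By
Cauchy's identity the double product equals
$(1-t^N)^{-1}\sum_\nu t^{|\nu|}s_\nu(x)\overline{s_\nu(y)}$, a sum over the
irreducible characters of $SU(N)$. The last factor is Weyl's measure, and
character expansions of smooth symmetric functions converge rapidly. So
$\Gamma(t^N)^{-1}\int\Phi_t(x,y)h(y)\,d\mu(y)\to h(x)$ for smooth symmetric $h$,
uniformly on bounded sets of such functions. Applied at all sites, this gives
$\Gamma(z)^{-L}\bK(u)\psi\to G^{-1}\psi=\chi$ as $t_+\uparrow1$. Thus
$Q/\Gamma(z)^L\to1$. The claim for $\wt Q$ follows by conjugation. \qed

\section{Solvability of the integral equations}\label{app:NLIE}

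\begin{propn}\label{prop:NLIE}
Let $\gamma_a:\R\to[0,\bar\gamma]$ be any continuous functions, with
$\bar\gamma<1$.

{\rm(i)} The system \eqref{NLIE} has exactly one bounded solution. It is
continuous, and $0\le V_a\le a(N-a)\,|\log(1-\bar\gamma)|$.

{\rm(ii)} Let $W_0,\dots,W_N:\R\to[-\infty,\infty)$ be measurable, bounded
above, and satisfy \eqref{sub}. Then the numbers $M_a=\sup(W_a-V_a)$ satisfy
$2M_a\le M_{a-1}+M_{a+1}$ for $1\le a\le N-1$.

{\rm(iii)} If the $\gamma_a$ converge locally uniformly with $\bar\gamma$ fixed,
and the kernels converge in $L^1$, then the solutions converge locally
uniformly.
\end{propn}

\begin{proof}
The right side of \eqref{NLIE} is increasing in $V$. The zero function is a
subsolution. The constants $v_a=a(N-a)h$ with $h=-\log(1-\bar\gamma)$ form a
supersolution, because $v_{a-1}+v_{a+1}=2v_a-2h$ and $e^{-h}+\bar\gamma=1$.
Iteration from zero therefore increases to a solution between $0$ and $v$. It is
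continuous, since convolutions of bounded functions with $L^1$ kernels are.

Let $V$ be any bounded solution. The function
$\kappa_a=\exp(s*(V_{a-1}+V_{a+1})-V_a)$ takes values in some interval
$[\kappa,1]$ with $\kappa>0$. Inserting $W_b\le V_b+M_b$ in \eqref{sub} gives
\[
e^{W_a-V_a}\le\kappa_a\,e^{(M_{a-1}+M_{a+1})/2}+(1-\kappa_a)\,e^{M_a}.
\]
If $2M_a>M_{a-1}+M_{a+1}$, the supremum of the right side is strictly less than
$e^{M_a}$, which is absurd. This proves (ii).

For two bounded solutions $M_0=M_N=0$, so (ii) gives $M_a\le0$. Exchanging them
proves uniqueness. In (iii) the functions $s*V_a$ and $\sigma*V_a$ are uniformly
bounded and equicontinuous. Every subsequence thus has a further subsequence
converging locally uniformly to a solution of the limiting system, and
uniqueness concludes.
\end{proof}

We also need the linear part of \eqref{NLIE}. For bounded $\ell_a$, the system
\begin{equation}\label{lin}
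V_a-s*(V_{a-1}+V_{a+1})=\ell_a,\qquad V_0=V_N=0,
\end{equation}
has a unique bounded solution. It is given by a Neumann series, because
$\|\cI\|=2\cos(\pi/N)<2$. One has $s*V_a=\sum_b\mathcal G_{ab}*\ell_b$, where
the integrable kernel $\mathcal G$ has Fourier transform
$(2\cosh k\eta-\cI)^{-1}$.

\section{Quantization conditions from the Baxter equation}\label{app:hirota}

Here $\alpha/\beta>1$ is irrational. Until the last subsection, $Q$ is any
regular solution of \eqref{BAX}, \eqref{tau}. By \eqref{tau}, all the sequences
\[
g_j(k)=\rho^{-Ljk}Q(u+2ij\alpha+2ik\beta),\qquad j\in\Z,
\]
solve one and the same recursion,
\begin{equation}\label{rec}
\sum_{a=0}^Nb_a(k)g(k+a)=0,\qquad b_a(k)=(-1)^a\rho^{La(a-1)/2}\tau_a(zq^k).
\end{equation}
Their Casoratians are, up to nonzero factors that depend on neither $u$ nor $k$,
\begin{equation}\label{cas}
\mathcal C_a(k)=\det_{0\le j,l<a}g_j(k+l)\ \propto\
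\rho^{-Lka(a-1)/2}D_a\big(u+2ik\beta+i(a-1)\eta\big).
\end{equation}

\subsection{Poles of the determinants}

\begin{lem}\label{lem:poles}
The functions $F_a$ are entire.
\end{lem}

\begin{proof}
Continue $Q$ downwards by solving \eqref{BAX} for its first term, and upwards by
solving for its last term. By irrationality, the coefficients $b_0(k)$ vanish
for at most one $k$ at a given $u$, and then to order $L$ in $u$. The same holds
for $b_N(k)$. So $Q$ has poles of order at most $L$. They can only lie at
$z=p^{-j}q^{-k}$ (lower poles) or at $z=\rho^Np^jq^k$ (upper poles), with
$j,k\ge0$.

Regard $(g_j(k))$ as a matrix of germs at a point $u_0$. Suppose
$z(u_0)=p^{-j_0}q^{-k_0}$ with $j_0,k_0\in\Z$. The lower poles then occur in the
entries with $j\le j_0$ and $k\le k_0$, and these rows contain no upper poles.
Define $e(k)$ by $e(k)=0$ for $k>k_0$, by $e(k_0)=1$, and by \eqref{rec} for
$k<k_0$. It is holomorphic at $u_0$, because $b_0(k)$ vanishes there only for
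$k=k_0$. For $j\le j_0$, descending induction on $k$ shows that
$g_j(k)-g_j(k_0)e(k)$ is holomorphic. The upper poles are treated in the same
way, with $b_N$ and ascending induction.

So the matrix is a holomorphic matrix plus at most two matrices of rank one.
Each of these has a pole of order at most $L$, and is supported on the entries
where lower, respectively upper, poles can occur. A minor is affine in each of
the two. Hence $D_a$ acquires at most $L$ orders of pole if the entry $(0,0)$ of
\eqref{D} is at a lower pole position. It acquires at most $L$ more if the entry
$(a-1,a-1)$ is at an upper one. These are exactly the zeros of $P_a$.
\end{proof}

\subsection{The bilinear relation}

\begin{lem}\label{lem:bil}
Equation \eqref{HIR} holds, $X_0=1$, and $X_N$ is a constant $c=c(Q)$.
\end{lem}

\begin{proof}
The Desnanot--Jacobi identity for the matrix in $D_{a+1}$ reads
\[
D_a(u+i\eta)D_a(u-i\eta)-\rho^{La}D_a(u+i\delta)D_a(u-i\delta)=D_{a-1}(u)D_{a+1}(u).
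\]
We have $P_a(u+i\eta)P_a(u-i\eta)=P_{a-1}(u)P_{a+1}(u)$, and
$(w;p,q)(pqw;p,q)=(1-w)(pw;p,q)(qw;p,q)$. It follows that the $F_a$ satisfy
\eqref{HIR} with $\gamma_a$ replaced by
\[
\nu_a(u)=\big(\rho^a+\rho^{N-a}-2\rho^{N/2}\cos u\big)^L .
\]
Also $F^\circ_a(u+i\eta)F^\circ_a(u-i\eta)=F^\circ_{a-1}(u)F^\circ_{a+1}(u)$. So
the $X_a$ satisfy \eqref{HIR} with the coefficient
\begin{equation}\label{gammanu}
\nu_a(u)\,\frac{F^\circ_a(u+i\delta)F^\circ_a(u-i\delta)}{F^\circ_a(u+i\eta)F^\circ_a(u-i\eta)} .
\end{equation}
Put $a'=\min(a,N-a)$ and use
$\cosh k\eta-\cosh k\delta=2\sinh k\alpha\sinh k\beta$. On $\R$ the logarithm of
\eqref{gammanu} has the Fourier series
\[
-L\sum_{k\in\Z}\frac{\sinh(ka'\eta)}{k\cosh(kN\eta/2)}\,e^{iku},
\]
where the fraction means $a'\eta$ for $k=0$. The Fourier transform of $e_a$ is
$2\pi\sinh(\pi a'\omega/N)/(\omega\cosh(\pi\omega/2))$. By Poisson summation,
\eqref{gammanu} therefore equals $\gamma_a$.

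The recursion \eqref{rec} gives
$\mathcal C_N(1)/\mathcal C_N(0)=(-1)^Nb_0(0)/b_N(0)$. By \eqref{cas}, the shift
$u\to u+2i\beta$ thus multiplies $D_N(u+i(N-1)\eta)$ by
$[\theta(z)/\theta(\rho^Nz)]^L$. It has the same effect on
\[
(P_0/P_N)\big(u+i(N-1)\eta\big)=[\Gamma(z)/\Gamma(\rho^Nz)]^L .
\]
Hence $X_N=F_N/P_0$ has the periods $2\pi N$ and $2i\beta$. It is holomorphic in
a horizontal strip of width $(N+2)\eta>2\beta$, so it is constant.
\end{proof}

For later use we record that
\begin{equation}\label{DN}
D_N\big(u+i(N-1)\eta\big)=c\,[\Gamma(z)/\Gamma(\rho^Nz)]^L .
\end{equation}

\begin{lem}\label{lem:unique}
If $Q\not\equiv0$, then $c\ne0$, no $X_a$ vanishes identically, and
$W_a\le V_a+\frac{2a}N\log|c|$. The regular solutions of a given Baxter equation
form a space of dimension at most one.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:poles} and \ref{lem:bil}, the inequalities \eqref{poisson}
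and \eqref{sub} hold. So $M_a$ is a convex sequence with $M_0=0$ and
$M_N=2\log|c|$. If $M_a=-\infty$ for some $a\ge1$, convexity gives
$M_1=-\infty$, that is, $Q\equiv0$. This proves the first sentence.

Let $Q_1$ and $Q_2\not\equiv0$ be regular solutions of the same equation. Then
$c(Q_1+\xi Q_2)$ is a polynomial of degree $N$ in $\xi$, with leading
coefficient $c(Q_2)\ne0$. At a root of it, $Q_1+\xi Q_2\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hirota}}

Let $Q$ be an eigenvalue. Only $|c|=1$ and $X_{N-a}=cX_a^\sharp$ remain to be
shown. Put $\widehat Q(u)=F_{N-1}(-u)/P_1(u)$. This function is holomorphic in
$\mathcal S$, and
\begin{equation}\label{DN1}
D_{N-1}(v)=\widehat Q(-v)\big[\Gamma(\rho^{N/2}e^{iv})\Gamma(\rho^{N/2}e^{-iv})\big]^{-L}.
\end{equation}

\emph{Step 1: $\widehat Q$ is proportional to $\wt Q$.} Since $c\ne0$, the
sequences $g_0,\dots,g_{N-1}$ form a fundamental system of \eqref{rec} for
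generic $u$. Hence $h(k)=\mathcal C_{N-1}(k+1)/(b_0(k)\mathcal C_N(k))$ solves
the adjoint recursion,
\begin{equation}\label{adj}
\sum_{a=0}^Nb_a(k-a)h(k-a)=0 .
\end{equation}
Indeed, the upper triangular matrix $(b_{l-k}(k))_{k,l}$ has an upper triangular
right inverse. Its entry at $(n,k)$, for $n\le k$, is
\[
\det\big[g_j(n),g_j(k+1),\dots,g_j(k+N-1)\big]\big/\big(b_0(k)\mathcal C_N(k)\big).
\]
This is also a left inverse, and the coefficient of $g_{N-1}(n)$ in that
identity is \eqref{adj}.

Let $\tilde u=-u-2i\beta-i(N-2)\eta$, so that $z(\tilde u)=p/z$. By \eqref{cas},
\eqref{DN} and \eqref{DN1},
\[
h(k)\ \propto\ \rho^{Lk(N-1)}\,\theta(\rho^Nzq^k/p\,;q)^L\,\widehat Q(\tilde u-2ik\beta).
\]
Up to a factor independent of $a$, this gives
$h(-a)=\kappa_a\widehat Q(\tilde u+2ia\beta)$ with
\[
\kappa_a=\big[(-\rho z/p)^aq^{-a(a+1)/2}\big]^L .
\]
On the other hand, \eqref{tau} gives
$\wt\tau_a(p/z)=\tau_a(p^{-a}q^{-a}z)=\kappa_a\tau_a(q^{-a}z)$. So \eqref{adj}
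at $k=0$ says that $\widehat Q$ solves the Baxter equation of $\wt Q$.
Lemma~\ref{lem:unique} yields $\widehat Q=c'\wt Q$ for a constant $c'$.
Equivalently, $X_{N-1}=c'X_1^\sharp$.

\emph{Step 2: $c'=c$.} Let $u\to-iN\eta/2$, so that $z\to1$. Expand the
determinant in \eqref{DN} in its entry $(0,0)$:
\[
D_N\big(u+i(N-1)\eta\big)=Q(u)\,D_{N-1}(u+iN\eta)+\Delta(u).
\]
Here $\Delta$ is the determinant with that entry replaced by zero. No other
entry has a lower pole. By the proof of Lemma~\ref{lem:poles}, $\Delta$ has a
pole of order at most $L$ if $N$ is even, and no pole if $N$ is odd. For even
$N$ the function $\Gamma(\rho^Nz)$ vanishes at $z=1$, so in both cases
$\Gamma(\rho^Nz)^L\Delta$ stays bounded. Multiply by
$[\Gamma(\rho^Nz)/\Gamma(z)]^L$ and use \eqref{DN} and \eqref{DN1}. We find
\[
c=\lim\ \frac{Q(u)}{\Gamma(z)^L}\cdot\frac{c'\,\wt Q(-u-iN\eta)}{\Gamma(1/z)^L}.
\]
Both quotients are holomorphic at $u=-iN\eta/2$. Their values there are $1$ and
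$c'$, by Proposition~\ref{prop:bax}. So $c=c'$.

\emph{Step 3.} We have $\gamma_a=\gamma_{N-a}=\gamma_a^\sharp$. So both
$X_{N-a}/c$ and $X_a^\sharp$ solve \eqref{HIR}. They agree for $a=0,1$. As none
of them vanishes identically, they agree for all $a$. For $a=N$ this says
$1/c=\bar c$. \qed

\section{TBA from the quantization conditions}\label{app:vac}

\subsection{The largest eigenvalue}

Let first $\alpha/\beta>1$ be irrational. By Theorem~\ref{thm:hirota},
Lemma~\ref{lem:unique} and \eqref{poisson}, every eigenvalue satisfies
\begin{equation}\label{upper}
W_a\le V_a,\qquad |X_a|\le e^{s*V_a}\quad\text{on }\R .
\end{equation}
Call an eigenvalue \emph{extremal} if $|X_1(0)|=e^{s*V_1(0)}$. In view of
\eqref{f}, Theorem~\ref{thm:lattice} asserts that an extremal eigenvalue exists.
We describe extremality by two conditions that are stable under perturbation.

\begin{lem}\label{lem:ext}
An eigenvalue is extremal if and only if the following hold.

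{\rm(a)} No $X_a$ vanishes in the closed strip $|\im u|\le\eta$.

{\rm(b)} For some $\phi\in\R$, all the functions $e^{-ia\phi}X_a(u)$ and
$e^{-2ia\phi}X_a(u+i\delta)X_a(u-i\delta)$, $0\le a\le N$, have their arguments
in $(-\pi/8,\pi/8)$ for real $u$.
\end{lem}

\begin{proof}
Let the eigenvalue be extremal. Equality holds in
$\log|X_1(0)|\le s*W_1(0)\le s*V_1(0)$. So $W_1=V_1$ and $X_1$ has no zeros in
the strip. If $W_a=V_a$, then all the inequalities leading from \eqref{HIR} to
\eqref{sub} and \eqref{upper} are equalities. Hence $|X_{a+1}|=e^{s*V_{a+1}}$ on
$\R$, and the argument can be repeated. This proves (a). It also shows that on
$\R$ the left side of \eqref{HIR} has the same argument as $X_{a-1}X_{a+1}$.

Let $\phi_a$ be a continuous argument of $X_a$ on $\R$. For a periodic function
$H$ that is holomorphic in the closed strip, Fourier series give
\begin{equation}\label{rep}
H=s*Z,\qquad H(\cdot+i\delta)+H(\cdot-i\delta)=\sigma*Z,\qquad
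Z=H(\cdot+i\eta)+H(\cdot-i\eta).
\end{equation}
Take $H=X_a'/X_a$ and pass to imaginary parts. This gives
$\phi_a'=s*(\phi_{a-1}'+\phi_{a+1}')$, so each $\phi_a$ is constant by
\eqref{lin}. By Schwarz reflection, $X_a(u+iy)X_a(u-iy)$ has argument $2\phi_a$
for real $u$ and $|y|\le\eta$. Hence $2\phi_a\equiv\phi_{a-1}+\phi_{a+1}$ and
$\phi_a\equiv a\phi_1$ modulo $2\pi$. This proves (b).

Conversely, assume (a) and (b). Replace $X_a$ by $e^{-ia\phi}X_a$, which
preserves \eqref{HIR}. Let $H_a=\log X_a$ be the branch with $|\im H_a|<\pi/8$
on $\R$. It is periodic and holomorphic in the closed strip. Define $Z_a$ by
\eqref{rep} and put $\zeta_a=\im Z_a$.

Both terms on the right of \eqref{HIR} have arguments in $(-\pi/4,\pi/4)$. So
$|\zeta_a-2\pi n_a|<\pi/4$ for some integer $n_a$, and $\im H_a=s*\zeta_a$
forces $n_a=0$. The two terms then have the arguments
$s*(\zeta_{a-1}+\zeta_{a+1})$ and $\sigma*\zeta_a$. At each point $\zeta_a$ is a
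convex combination of these, with positive weight on the first.

At a point where $\zeta_a$ is maximal we have $\sigma*\zeta_a\le\zeta_a$, and
therefore $2\max\zeta_a\le\max\zeta_{a-1}+\max\zeta_{a+1}$. The minima satisfy
the opposite inequality. Since $\zeta_0=0$ and $\zeta_N$ is constant, we get
$\zeta_a=a\zeta_N/N$. So the two terms have equal arguments, and
$\operatorname{Re}Z_a$ solves \eqref{NLIE}. The boundary condition at $a=N$
holds because $|c|=1$. By uniqueness $\operatorname{Re}Z_a=V_a$, and
$|X_1|=e^{s*V_1}$.
\end{proof}

Condition (a) can be checked inside the open strip. By \eqref{HIR}, it holds as
soon as the following is true for some $\epsilon\in(0,\beta/2]$:
\begin{equation}\label{inside}
X_a\ne0\ \text{ for }|\im u|\le\eta-\epsilon,\qquad
\text{right side of \eqref{HIR}}\ne0\ \text{ for }|\im u|\le\epsilon .
\end{equation}
This involves only the values of the $X_a$ for $|\im u|\le\eta-\epsilon$.
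Conversely, (a) implies \eqref{inside} for small $\epsilon$, by periodicity.

These values are determined by $Q$ on compact subsets of $\mathcal S$. For
$a\le N/2$ this is clear from \eqref{D}. For $a>N/2$ we use
$X_a=cX^\sharp_{N-a}$. The constant
$c=X_{\lceil N/2\rceil}/X^\sharp_{\lfloor N/2\rfloor}$ can be evaluated at a
real point, and this again involves $Q$ only inside $\mathcal S$.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Keep the irrational ratio $\alpha/\beta>1$ fixed. Let $\mathcal O$ be the set of
$\eta>0$ for which \eqref{Lambda} holds. Conjugating by the square root of the
density of $\mu^{\otimes L}$, we let all operators act on $L^2(\mathbb T^L,dx)$.
There $\bQ(u)$ is norm continuous in $(u,\alpha,\beta)$. Both sides of
\eqref{Lambda} are continuous in $(\alpha,\beta)$, the right side by
Proposition~\ref{prop:NLIE}(iii). Hence $\mathcal O$ is closed.

\emph{$\mathcal O$ is open.} Let $\eta_n\to\eta\in\mathcal O$. Choose unit joint
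eigenvectors $\psi_n$ with $|Q_n(0)|=\|\bQ_n(0)\|$. The limiting operator
$\bQ(0)$ is compact and nonzero, and $\psi_n=Q_n(0)^{-1}\bQ_n(0)\psi_n$. So a
subsequence of $\psi_n$ converges to a joint eigenvector at $\eta$. Its
eigenvalue $Q$ is extremal, and $Q_n\to Q$ locally uniformly in $\mathcal S$.

The corresponding $X_a$ then converge locally uniformly for $|\im u|<\eta$. The
limit satisfies \eqref{inside} and (b), so $Q_n$ does too for large $n$ in the
subsequence. By Lemma~\ref{lem:ext}, these $\eta_n$ lie in $\mathcal O$. Thus no
sequence outside $\mathcal O$ converges to $\eta$.

\emph{$\mathcal O$ is not empty.} Let $\eta\to\infty$, and fix $\kappa<1$.
Uniformly for $|\im u|\le\kappa N\eta/2$, the kernel of $\bK(u)$ and the
function $G$ tend to $1$, while $\mu$ tends to Weyl's probability measure. So
$\bQ(u)$ tends in norm to a fixed projection of rank one. An eigenvalue with
$|Q(0)|=\|\bQ(0)\|$ therefore tends to $1$, uniformly on that strip.

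The off-diagonal weights in \eqref{D} tend to zero. For $a\le N/2$ it follows
that $D_a$, $P_a$ and $F_a^\circ$ tend to $1$ uniformly for
$|\im u|\le\eta-\beta/2$. For $a=\lceil N/2\rceil$ they do so on $\R$. Hence
$c\to1$, and all $X_a\to1$ uniformly for $|\im u|\le\eta-\beta/2$. By
\eqref{gammanu}, $\gamma_a\to0$ uniformly for $|\im u|\le\beta/2$. So
\eqref{inside} and (b) hold for large $\eta$, with $\epsilon=\beta/2$ and
$\phi=0$.

We conclude that $\mathcal O=(0,\infty)$. Finally, both sides of \eqref{Lambda}
are continuous and symmetric in $(\alpha,\beta)$. So the identity holds for all
$\alpha,\beta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\Omega=\pi^2/(N\eta)$ and $r_L=8Le^{-\Omega}$. We change variables by
$u=\pi+N\eta\vt/\pi$. The period $2\pi$ becomes $2\Omega$, and $u=0$ becomes
$\vt=-\Omega$. The kernels $s$, $\sigma$ and $\mathcal G$ no longer depend on
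$\eta$. Their Fourier transforms are obtained by putting $k\eta=\pi\omega/N$ and
$k\delta=\pi\omega(1-B)/N$.

\emph{The TBA equations.} Given bounded functions $V_a$, define $\ell_a$ by
\eqref{lin}. This is a bijection between bounded families, and comparing Fourier
transforms of the kernels gives
\[
\sigma*V_a-s*(V_{a-1}+V_{a+1})=\sum_b\varphi_{ab}*\ell_b .
\]
Therefore \eqref{NLIE} is equivalent to
\begin{equation}\label{ell}
\ell_a=\log\Big(1+\gamma_a\exp\sum_b\varphi_{ab}*\ell_b\Big).
\end{equation}
For $\gamma_a=e^{-rm_a\cosh\vt}$ this is \eqref{TBA}, with
$\ell_a=\log(1+e^{-\varepsilon_a})$. Existence and uniqueness for \eqref{TBA}
thus follow from Proposition~\ref{prop:NLIE}(i).

\emph{Convergence of the solutions.} On the lattice,
$-\log\gamma_a=L\sum_{n\text{ odd}}e_a(\vt+n\Omega)$. We have
$e_a(\vt)\sim4m_ae^{-|\vt|}$ as $|\vt|\to\infty$, so
\[
-\log\gamma_a(\vt)\longrightarrow r\,m_a\cosh\vt
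\]
locally uniformly. We also have $e_a(\vt)\ge2m_ae^{-|\vt|}$ everywhere. The
terms $n=\pm1$ then give
\[
\gamma_a(\vt)\le e^{-\frac12r_Lm_a\cosh\vt}\qquad\text{for }|\vt|\le\Omega .
\]
By periodicity the $\gamma_a$ are bounded away from $1$, uniformly in large $L$.
By Proposition~\ref{prop:NLIE}, the lattice solutions $V_a$ are uniformly
bounded and converge locally uniformly to the continuum solution. Hence
$\ell_a\to\log(1+e^{-\varepsilon_a})$ pointwise, and \eqref{ell} gives
$0\le\ell_a\le C\gamma_a$.

\emph{The finite-size term.} The $(1,b)$ entry of
$(2\cosh\frac{\pi\omega}N-\cI)^{-1}$ is
$\sinh(\pi\omega(N-b)/N)/\sinh\pi\omega$. Its inverse Fourier transform is
\[
\mathcal G_{1b}(\vt)=\frac1{2\pi}\,\frac{m_b}{\cosh\vt-\cos(\pi b/N)}
\ \sim\ \frac{m_b}\pi\,e^{-|\vt|}.
\]
The functions $\ell_b$ have period $2\Omega$, by uniqueness. So the second term
of \eqref{Lambda}, multiplied by $L$, equals
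\[
2\sum_b\int_{-\Omega}^{\Omega}\ell_b(\vt)\ L\!\!\sum_{n\text{ odd}}\mathcal G_{1b}(\vt+n\Omega)\,d\vt .
\]
On the interval of integration, $L\sum_n\mathcal G_{1b}(\vt+n\Omega)$ is at most
$C\cosh\vt$, and it tends to $\frac{r}{4\pi}m_b\cosh\vt$. By dominated
convergence, the whole expression tends to
\begin{equation}\label{fs}
\frac r{2\pi}\sum_bm_b\int_\R\cosh\vt\,\log\big(1+e^{-\varepsilon_b(\vt)}\big)\,d\vt .
\end{equation}

\emph{The bulk term.} By \eqref{f}, $2f(0)=\sum_{k\ne0}\eta\,g(k\eta)$. Sum the
residues of $\pi g(x)\cot(\pi x/\eta)$ on the real axis, and remove the one at
$x=0$, which is $\eta g_0-\pi^2g_{-2}/(3\eta)$. Since $g$ is even, this gives
\[
2f(0)=f_0(\eta)+2\int_{\R+i0}g(x)\,\frac{e^{2\pi ix/\eta}}{1-e^{2\pi ix/\eta}}\,dx .
\]
The only pole of $g$ with $0<\im x\le3\pi/(2N)$ is the simple pole at
$x=i\pi/N$. Moving the contour to $\im x=3\pi/(2N)$, we obtain
\[
2f(0)-f_0(\eta)=-\frac{4\sin\frac\pi N}{\sin\frac{\pi B}{2N}\sin\frac{\pi(2-B)}{2N}}\,e^{-2\Omega}
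+O(e^{-3\Omega}).
\]
Since $L^2e^{-2\Omega}\to r^2/64$, the quantity $L^2(f_0(\eta)-2f(0))$ tends to
the first term of \eqref{energy}. Together with \eqref{Lambda} and \eqref{fs},
this proves the theorem. \qed

\begin{thebibliography}{99}
\small
\bibitem{AFZ} A.~E.~Arinshtein, V.~A.~Fateev, A.~B.~Zamolodchikov,
\emph{Quantum S-matrix of the $(1+1)$-dimensional Todd chain},
Phys. Lett. B \textbf{87} (1979), 389.
\bibitem{BKS} V.~V.~Bazhanov, A.~P.~Kels, S.~M.~Sergeev, \emph{Comment on
star-star relations in statistical mechanics and elliptic gamma-function
identities}, arXiv:1301.5775.
\bibitem{BS} V.~V.~Bazhanov, S.~M.~Sergeev, \emph{Elliptic gamma-function and
multi-spin solutions of the Yang--Baxter equation}, arXiv:1106.5874.
\bibitem{BT} A.~G.~Bytsko, J.~Teschner, \emph{Quantization of models with
non-compact quantum group symmetry. Modular XXZ magnet and lattice sinh-Gordon
model}, arXiv:hep-th/0602093.
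\bibitem{DdV} C.~Destri, H.~J.~de Vega, \emph{New exact results in affine Toda
field theories: free energy and wave-function renormalizations},
Nucl. Phys. B \textbf{358} (1991), 251.
\bibitem{FKS} A.~Fring, C.~Korff, B.~J.~Schulz, \emph{The ultraviolet behaviour
of integrable quantum field theories, affine Toda field theory},
arXiv:hep-th/9902011.
\bibitem{Fr} G.~Frobenius, \emph{\"Uber die elliptischen Functionen zweiter
Art}, J. Reine Angew. Math. \textbf{93} (1882), 53.
\bibitem{GGV} C.~Guillarmou, T.~S.~Gunaratnam, V.~Vargas, \emph{2d Sinh-Gordon
model on the infinite cylinder}, arXiv:2405.04076.
\bibitem{HR} L.~Hilfiker, I.~Runkel, \emph{Existence and uniqueness of solutions
to Y-systems and TBA equations}, arXiv:1708.00001.
\bibitem{KP} A.~Kl\"umper, P.~A.~Pearce, \emph{Conformal weights of RSOS lattice
models and their fusion hierarchies}, Physica A \textbf{183} (1992), 304.
\bibitem{KT} K.~K.~Kozlowski, J.~Teschner, \emph{TBA for the Toda chain},
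arXiv:1006.2906.
\bibitem{KLWZ} I.~Krichever, O.~Lipan, P.~Wiegmann, A.~Zabrodin, \emph{Quantum
integrable systems and elliptic solutions of classical discrete nonlinear
equations}, arXiv:hep-th/9604080.
\bibitem{MT} C.~Meneghelli, J.~Teschner, \emph{Integrable light-cone lattice
discretizations from the universal R-matrix}, arXiv:1504.04572.
\bibitem{PG} V.~Pasquier, M.~Gaudin, \emph{The periodic Toda chain and a matrix
generalization of the Bessel function recursion relations},
J. Phys. A \textbf{25} (1992), 5243.
\bibitem{Ra} E.~M.~Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. \textbf{171} (2010), 169.
\bibitem{Se} S.~M.~Sergeev, \emph{Elliptic Sklyanin algebra, Baxter equation and
discrete Liouville equation}, arXiv:2303.17715.
\bibitem{SW} V.~P.~Spiridonov, S.~O.~Warnaar, \emph{Inversions of integral
operators and elliptic beta integrals on root systems},
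Adv. Math. \textbf{207} (2006), 91.
\bibitem{Te} J.~Teschner, \emph{On the spectrum of the Sinh-Gordon model in
finite volume}, arXiv:hep-th/0702214.
\bibitem{Z90} Al.~B.~Zamolodchikov, \emph{Thermodynamic Bethe ansatz in
relativistic models: scaling 3-state Potts and Lee--Yang models},
Nucl. Phys. B \textbf{342} (1990), 695.
\end{thebibliography}

\end{document}
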